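\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\zo}{\{0,1\}}
\newcommand{\E}{\mathop{\mathbb{E}}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\eps}{\varepsilon}

\title{Ajtai--Linial resilience with circuits of nearly optimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Boolean function is resilient to coalitions of size $q$ if, for any $q$ variables, a random setting of the other variables is likely to fix its value. Ajtai and Linial showed that almost-balanced functions can be resilient to coalitions of size $\Omega(n/\log^2 n)$. Meka, and later Ivanov and Viola, gave explicit monotone depth three circuits with this resilience and of size $n^c$ for an unspecified constant $c$. The smallest circuits known, of any depth and even non-explicit, had quadratic size.

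We achieve the same resilience with explicit monotone depth three circuits of size $n^{2+o(1)}$ and bias $O((\log^4 n)/n)$. The exponent $2$ is optimal for depth three. With no restriction on depth or negations, we achieve it with explicit, exactly balanced circuits of size $n\cdot 2^{\poly(\log\log n)}$. With size $O(n)$ we tolerate coalitions of size $n/(\log^2 n\cdot\poly(\log\log n))$, improving the bound $n/(\log n)^{O(\log\log n)}$ of Ivanov, Meka and Viola.

The main tool is an online sampler that controls a moment generating function while spending only $1+o(1)$ random bits per sample.
\end{abstract}

\section{Introduction}
Suppose that $n$ players each announce one bit, and that a fixed Boolean function of these bits serves as their common coin. Honest players announce fair random bits. A coalition of cheaters speaks last and may announce anything. Ben-Or and Linial \cite{BL85} asked how large a coalition a well-chosen function can withstand. Functions that withstand large coalitions are called \emph{resilient}. They are also a main ingredient in the two-source extractor of Chattopadhyay and Zuckerman \cite{CZ19}.

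\begin{definition}
Let $f$ be a function on $\zo^n$ and let $Q\subseteq[n]$. The influence $I_Q(f)$ is the probability that $f$ is still non-constant after the variables outside $Q$ are set uniformly at random. We call $f$ \emph{$\tau$-strongly resilient} if $I_Q(f)\le\tau|Q|$ for every $Q$. A Boolean function is \emph{balanced} if it equals $1$ on exactly half of its inputs.
\end{definition}

Circuits have AND and OR gates of unbounded fan-in, and NOT gates. Their \emph{size} is the number of wires. A circuit on $n$ inputs is \emph{explicit} if a deterministic algorithm outputs it in time $\poly(n)$.

By the theorem of Kahn, Kalai and Linial \cite{KKL88}, an almost-balanced function needs $\tau=\Omega((\log n)/n)$. The most resilient functions known are those of Ajtai and Linial \cite{AL93}. They are random depth three circuits of quadratic size, and they tolerate coalitions of size $\Omega(n/\log^2n)$. Building on \cite{CZ19}, Meka \cite{Mek17} constructed an explicit monotone depth three circuit that is $O((\log^2n)/n)$-strongly resilient and accepts with probability $1/2\pm1/10$. Ivanov and Viola \cite{IV24} simplified the construction and reduced the bias to $n^{-1+o(1)}$. In both works the size is $n^c$ for an unspecified constant $c$, which comes from enumerating the seeds of a sampler. We obtain the optimal exponent.

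\begin{theorem}[Main]\label{th:main}
For every $n\ge2$ there is a function $f:\zo^n\to\zo$ such that
\begin{itemize}
\item $\Pr_x[f(x)=1]=1/2\pm O((\log^4n)/n)$.
\item $f$ is $O((\log^2n)/n)$-strongly resilient.
\item $f$ has an explicit monotone depth three circuit of size $n^{2+o(1)}$.
\end{itemize}
With depth four in place of depth three, $f$ can be taken to be exactly balanced.
\end{theorem}

The matching lower bound is elementary and does not need monotonicity. For the resilience in Theorem~\ref{th:main} it gives size $\Omega(n^2/\log^5n)$.

\begin{proposition}\label{pr:lower}
Let $n\ge4$ and let $f:\zo^n\to\zo$ accept with probability in $[1/3,2/3]$. If $I_Q(f)<1/3$ whenever $|Q|\le q$, then every depth three circuit for $f$ has size at least $q^2/(3\log n)$.
\end{proposition}

\subsection{Circuits of nearly linear size}
Ivanov, Meka and Viola \cite{IMV23} studied how much resilience very small circuits can have. They tolerate coalitions of size $n/(\log n)^{O(1)}$ in size $n^{1.01}$ and constant depth (see the table in \cite{IV24}), and coalitions of size $n/(\log n)^{O(\log\log n)}$ in linear size. Their method is to compose resilient functions, which multiplies the logarithmic losses. To our knowledge, no circuit of size $n^{2-\Omega(1)}$ was known to match Ajtai and Linial, even non-explicitly. We show that nearly linear size is enough.

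\begin{theorem}\label{th:fast}
For every $n\ge2$ there is an exactly balanced, $O((\log^2n)/n)$-strongly resilient function on $n$ bits with an explicit circuit of size $n\cdot2^{O((\log\log n)^{24})}$.
\end{theorem}

\begin{theorem}\label{th:linear}
For every sufficiently large $n$ there is an exactly balanced function on $n$ bits that is $\big((\log^2n)(\log\log n)^{O(1)}/n\big)$-strongly resilient and has an explicit circuit of size $O(n)$.
\end{theorem}

One would like to have size $O(n)$ and $\tau=O((\log^2n)/n)$ at the same time. We do not prove this: each of the two theorems attains one of these bounds and narrowly misses the other. Also, our circuits take polynomial time to construct, whereas \cite{IMV23} gives linear-time algorithms as well. We treat only uniform inputs, and not the limited independence of \cite{Mek17} or the biased bits of \cite{IV24}.

\subsection{Online samplers}
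Meka showed that derandomizing the Ajtai--Linial function calls for a sampler that controls $\E[2^X]$, where $X$ counts the samples that land in the coalition. We need such a sampler with two further properties. We write $s_{<k}$ for $(s_1,\dots,s_{k-1})$.

\begin{definition}\label{df:sampler}
A \emph{$(w,m,d,C)$-sampler} is a sequence of maps $A_1,\dots,A_m:\zo^w\times\zo^d\times\zo^m\to\zo^w$ with the following properties.
\begin{enumerate}
\item[(S1)] It is online: $A_k(j,y,s)$ depends only on $j$, $y$ and $s_{<k}$.
\item[(S2)] For all $k,y,s$, the map $j\mapsto A_k(j,y,s)$ is a permutation.
\item[(S3)] For all $Q_1,\dots,Q_m\subseteq\zo^w$ with $\mu:=2^{-w}\sum_k|Q_k|\le1/C$,
\[
\E_{j,y,s}\Big[2^{\,|\{k\,:\,A_k(j,y,s)\in Q_k\}|}\Big]\le1+C\mu .
\]
\end{enumerate}
\end{definition}

\begin{theorem}\label{th:sampler}
For all sufficiently large $m$ and all $1\le w\le m$, a $(w,m,d,108)$-sampler with $d=O(m/\log^8m)$ can be tabulated in time $2^{O(m)}$.
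\end{theorem}

This sampler uses $w+(1+o(1))m$ random bits in all. For $w=m$, the case we need, the sampler of \cite{Mek17} and the expander walks of \cite{IV24} use $O(m)$ bits, and the hidden constant enters the exponent of the circuit size. Our leading constant is optimal. Indeed, suppose $Cm\le 2^w$ and let the $Q_k$ be the singletons along one output sequence. Then (S3) forces that sequence to have probability at most $Cm2^{-w}/(2^m-1)$.

\section{Overview of construction}\label{sec:overview}
Logarithms are in base two, and random choices are uniform unless stated otherwise. Fix a coalition $Q$ and draw an input $x$. A value is \emph{reachable} for a function if the function takes that value at some input agreeing with $x$ outside $Q$. The function is \emph{forced} to a value if no other value is reachable. It is \emph{undetermined} if at least two values are reachable; this event has probability $I_Q$.

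Like \cite{AL93,CZ19,Mek17,IV24}, we combine many Tribes functions. For Theorem~\ref{th:fast} we must allow terms other than conjunctions.

\begin{definition}
A \emph{$(v,\beta)$-tribe} is a function $T=t_1\vee\dots\vee t_v$ in which $\Pr[t_j=1]=1/v$, the term $t_j$ depends only on a block $P_j$ of at most $\beta$ variables, and the blocks are pairwise disjoint.
\end{definition}

The next definition adapts the load-balancing condition of \cite{Mek17}.

\begin{definition}
Let $T_\alpha=\bigvee_jt_{\alpha,j}$, for $\alpha\in U$, be $(v,\beta)$-tribes on the same $N$ variables, with blocks $P_{\alpha,j}$. The family is \emph{$\tau$-load balancing} if the following hold for every coalition $Q$.
\begin{enumerate}
\item[(T1)] For every $\alpha$, $\ \sum_j\Pr[t_{\alpha,j}\text{ is forced to }1]\ge1-\tau|Q|$.
\item[(T2)] There are rational numbers $J_Q(\alpha)\ge I_Q(T_\alpha)$ with $\E_{\alpha\in U}[J_Q(\alpha)]\le\tau|Q|$.
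\end{enumerate}
It is \emph{explicit} if the blocks, and the numbers $J_Q(\alpha)$ for any given $Q$, can be computed in time $\poly(N|U|)$.
\end{definition}

We always assume that $u=|U|$ is a power of two, that $4\le v\le u$, and that $\ln u\le v/2$. Each tribe vanishes with probability $p=(1-1/v)^v\in[1/4,1/e]$. Let $L$ be the largest integer with $p^L\ge1/u$, and put $\theta=p^L$. Let $u'$ be the largest integer with $(1-\theta)^{u'}\ge1/2$. Then
\begin{equation}\label{eq:params}
1\le L\le\ln u,\qquad \frac1u\le\theta\le\frac4u,\qquad (1-\theta)^{u'}=\frac12\pm\theta,\qquad \ln2-O(\theta)\le u'\theta\le\ln2 .
\end{equation}
In particular $u'\le u$. Fix a subset $U'\subseteq U$ of size $u'$. Take $L$ disjoint sets of variables $x^1,\dots,x^L\in\zo^N$ and permutations $\pi_1,\dots,\pi_L$ of $U$, and define
\begin{equation}\label{eq:Y}
Y=(Y_\alpha)_{\alpha\in U'},\qquad Y_\alpha=\bigwedge_{i=1}^L\neg T_{\pi_i(\alpha)}(x^i).
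\end{equation}
Each $Y_\alpha$ equals $1$ with probability $\theta$. Our depth three function is the indicator of $Y=0$.

\paragraph{Analyzing bias.} The earlier explicit constructions control the bias by requiring the blocks to form a design, and \cite{Mek17,IV24} arrange this with a Reed--Solomon code. We use the permutations $\pi_i$ for this purpose. They do not increase the circuit size.

\begin{theorem}\label{th:bias}
Consider an explicit $\tau$-load balancing family of $(v,\beta)$-tribes with $\gamma:=\tau\beta\ln u\le1$. In time $\poly(Nu)$ one can find permutations $\pi_1,\dots,\pi_L$ for which $\Pr[Y=0]\le0.55+O(\gamma+1/u)$. If the tribes are monotone, then moreover $\Pr[Y=0]=1/2\pm O(\gamma+1/u)$.
\end{theorem}

\paragraph{Analyzing influences.} The union bound of Ajtai and Linial applies to the whole vector $Y$.

\begin{theorem}\label{th:influence}
For a $\tau$-load balancing family and any permutations $\pi_i$, the map $Y$ is $60\tau$-strongly resilient.
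\end{theorem}

\subsection{Construction of the online sampler}
For tiny parameters, a sampler can be found by searching for suitably labelled binary trees. To enlarge it, we produce the samples in stages. The \emph{state} at the start of a stage includes $j$ and all bits of $s$ read so far. An extractor maps the state to a short list of points, and the small sampler picks from that list. Pairing an explicit outer object with a small inner one found by search is a familiar method; see for instance \cite{CRVW02}.

The difficulty is that the weight $2^X$ favours the states that have met the coalition most often. However, each sample at most doubles the weight of a state, and each fresh bit halves its probability. As we never forget a bit of $s$, no state ever carries more weighted mass than an initial state. It is therefore enough to bound the \emph{number} of states with a bad list, which an extractor with small entropy loss does. Two rounds of enlargement give Theorem~\ref{th:sampler}.

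\subsection{Evaluating all tribes at once}
Suppose that the term indexed by $(j,y,s)$ asks its $k$-th variable to equal $s_k$, instead of $1$. By (S1), the terms that share $(j,y)$ are then the leaves of one decision tree. Exactly one of them is satisfied, and a single walk down the tree finds it. So about $n^2$ terms can be evaluated by about $n$ walks, up to the factor $2^d$ for enumerating $y$. To make that factor as small as $2^{\poly(\log\log n)}$, each walk reads most of $y$ from the input itself, through small copies of the balanced function of Theorem~\ref{th:main}.

\section{Preliminaries}
\subsection{Pseudorandomness}
A family of maps $E_a:\zo^N\to\zo^w$ is a \emph{strong $(k,\eps)$-extractor} if $(a,E_a(X))$ is within statistical distance $\eps$ of uniform whenever $X$ has min-entropy at least $k$ and $a$ is an independent uniform seed. We use the version of Trevisan's extractor due to Raz, Reingold and Vadhan. It is linear for each seed because its output bits are coordinates of a linear encoding of the source.

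\begin{theorem}[\cite{Tre01,RRV02}]\label{th:rrv}
There is a constant $c$ such that, whenever $0<\eps<1/2$, $w\ge1$ and $k:=w+c\log^3(N/\eps)\le N$, there is a strong $(k,\eps)$-extractor $E_a:\zo^N\to\zo^w$ with seed length at most $c\log^3(N/\eps)$. Each $E_a$ is $\mathbb F_2$-linear and computable in time $\poly(N/\eps)$.
\end{theorem}

The \emph{mean} of a family of functions $\phi_a:\zo^w\to[0,1]$ is $\E_{a,x}[\phi_a(x)]$.

\begin{fact}[cf.\ \cite{Zuc97}]\label{fa:sample}
If $(E_a)$ is a strong $(k,\eps)$-extractor and $(\phi_a)$ has mean $\delta$, then fewer than $2^k$ points $\xi$ satisfy $\E_a[\phi_a(E_a(\xi))]>\delta+\eps$.
\end{fact}
Otherwise the uniform distribution on these points would violate the definition.

\subsection{Probability}
We use Bernstein's inequality in the following form; see \cite[Section 2.8]{Ver18}.

\begin{fact}\label{fa:bern}
There is a constant $c>0$ such that the following holds. If $Z_1,\dots,Z_M\ge0$ are independent and identically distributed with $\E[e^{Z_1/8}]\le2$, then $\Pr[\frac1M\sum_iZ_i\ge\E[Z_1]+\eps]\le2e^{-c\eps^2M}$ for $0<\eps\le1$.
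\end{fact}

The next three facts are known, and we include their short proofs in the appendix. The first is a form of Newman's inequality \cite{New80}.

\begin{fact}\label{fa:newman}
For monotone Boolean functions $Z_1,\dots,Z_M$ of uniform bits,
\[
0\le\E\Big[\prod_iZ_i\Big]-\prod_i\E[Z_i]\le\sum_{i<l}\Cov(Z_i,Z_l).
\]
\end{fact}

\subsection{Circuits}
\begin{fact}\label{fa:sort}
Each of the following tasks has an explicit circuit of size $M(\log M)^{O(1)}$. (a) Given a table of $M$ bits and $M$ addresses, output the addressed bits. (b) Given a list of $M$ elements of $[M]$, output the indicator vector of the set of elements that occur.
\end{fact}

The last fact is a balanced version of the composition theorem of \cite{IMV23}.

\begin{fact}\label{fa:compose}
Let $F$ and $g$ be balanced functions that are $\tau$- and $\tau'$-strongly resilient, respectively. Then $F(g,\dots,g)$, with the copies of $g$ on disjoint variables, is balanced and $2\tau\tau'$-strongly resilient.
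\end{fact}

\section{Analyzing bias}
We first show that a tribe is almost uncorrelated with any function on which its blocks have little influence.

\begin{lemma}\label{lm:cov}
For a $(v,\beta)$-tribe $T$ with blocks $P_1,\dots,P_v$ and any Boolean function $g$,
\[
\Pr[T=0,\ g=0]\le p\cdot\Pr[g=0]+\frac1v\sum_{j}I_{P_j}(g).
\]
\end{lemma}
\begin{proof}
Let $\nu_j$ be the uniform distribution conditioned on $t_1=\dots=t_j=0$. Its density with respect to the uniform distribution is at most $1/p$. Under both $\nu_{j-1}$ and $\nu_j$ the block $P_j$ is independent of the other variables, and the other variables have the same law. The two laws on $P_j$ are at statistical distance $1/v$. Hence
\[
\Pr_{\nu_j}[g=0]-\Pr_{\nu_{j-1}}[g=0]\le\frac1v\Pr_{\nu_{j-1}}[\,g\text{ is undetermined for the coalition }P_j\,]\le\frac{I_{P_j}(g)}{pv}.
\]
Sum over $j$ and multiply by $p=\Pr[T=0]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:bias}]
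Put $\Delta(\alpha,\alpha')=\frac1v\sum_jJ_{P_{\alpha,j}}(\alpha')$. By Lemma~\ref{lm:cov},
\[
\Pr[T_\alpha=T_{\alpha'}=0]\le p^2+\Delta(\alpha,\alpha').
\]
By (T2), $\E_{\alpha'}[\Delta(\alpha,\alpha')]\le\tau\beta$ for every $\alpha$. So the average of $\Delta$ over ordered pairs of distinct elements of $U$ is at most $2\tau\beta$.

Identify $U$ with the field of order $u$. A random invertible affine map sends any pair of distinct elements to a uniform pair of distinct elements. Choose $\pi_1,\pi_2,\dots$ in turn from the invertible affine maps, at step $i$ minimizing
\[
\Phi_i=\sum_{\alpha\ne\alpha'\in U'}\ \prod_{l\le i}\big(p^2+\Delta(\pi_l(\alpha),\pi_l(\alpha'))\big).
\]
This takes time $\poly(Nu)$. By averaging, $\Phi_i\le(p^2+2\tau\beta)\Phi_{i-1}\le p^2(1+32\tau\beta)\Phi_{i-1}$, where $\Phi_0=u'(u'-1)$. Since the $x^i$ are independent, $\sum_{\alpha\ne\alpha'}\E[Y_\alpha Y_{\alpha'}]\le\Phi_L$. Therefore
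\begin{equation}\label{eq:cov}
\sum_{\alpha\ne\alpha'\in U'}\Cov(Y_\alpha,Y_{\alpha'})\le(u'\theta)^2\big((1+32\tau\beta)^L-1\big)\le e^{32\gamma}-1=O(\gamma).
\end{equation}
The second Bonferroni inequality and \eqref{eq:params} now give
\[
\Pr[Y=0]\le1-u'\theta+\tfrac12(u'\theta)^2+O(\gamma)\le0.55+O(\gamma+1/u),
\]
because $1-\ln2+\frac12(\ln2)^2<0.55$. If the tribes are monotone, then so are the functions $1-Y_\alpha$. In that case Fact~\ref{fa:newman} and \eqref{eq:cov} give $\Pr[Y=0]=(1-\theta)^{u'}\pm O(\gamma)$, and \eqref{eq:params} finishes the proof.
\end{proof}

\section{Analyzing influence}
\begin{proof}[Proof of Theorem~\ref{th:influence}]
We may assume $\tau|Q|\le1$. Let $Q_i$ be the part of $Q$ in $x^i$. The terms of a tribe are on disjoint blocks. So by (T1), any tribe on $x^i$ fails to be forced to $1$ with probability at most $\exp(-1+\tau|Q_i|)$.

If $Y_\alpha$ is undetermined, then one of its $L$ tribes is undetermined and none of the others is forced to $1$. By independence,
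\[
I_Q(Y_\alpha)\le e^{-(L-1)+\tau|Q|}\sum_{i}J_{Q_i}(\pi_i(\alpha))\le e^{2-L}\sum_iJ_{Q_i}(\pi_i(\alpha)).
\]
Since $e^{-1}\le(1-1/v)^{v-1}$ and $L\le v/2$, we have $e^{-L}\le\theta(1-1/v)^{-L}\le2\theta\le8/u$. Summing over $\alpha$ and using (T2), we get $I_Q(Y)\le8e^2\tau\sum_i|Q_i|\le60\tau|Q|$.
\end{proof}

\section{Online sampler controlling the moment generating function}
In this section we prove Theorem~\ref{th:sampler}. We write $\ell(W)=\lceil\log^4W\rceil$.

\subsection{A small sampler}
\begin{lemma}\label{lm:base}
For all $w,m\ge1$, a $(w,m,d,3)$-sampler with $d=3w+\log m+O(1)$ can be tabulated in time $2^{O(m2^w)}$.
\end{lemma}
\begin{proof}
For each $y\in\zo^d$, give every binary string of length less than $m$ an independent uniform label $H(y,\cdot)\in\zo^w$. We view these strings as the nodes of a binary tree. Fix $Q_1,\dots,Q_m$ with densities $\delta_k=2^{-w}|Q_k|$ such that $0<\mu=\sum_k\delta_k\le1$, and put
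\[
Z_y=\E_s\Big[2^{\,|\{k\,:\,H(y,s_{<k})\in Q_k\}|}\Big].
\]
The $Z_y$ are independent, with mean $\prod_k(1+\delta_k)\le e^\mu\le1+2\mu$.

We claim that $\E[e^{Z_y/8}]\le2$. Let $V_k$ be the analogue of $Z_y$ for a subtree rooted at a string of length $k-1$. Thus $V_1$ is distributed as $Z_y$, and $V_{m+1}=1$. The variable $V_k$ is the sum of two independent copies of $V_{k+1}$ with probability $\delta_k$, and their average otherwise. By Jensen's inequality, $\psi_k=\E[e^{V_k/8}]$ satisfies $\psi_k\le(1-\delta_k)\psi_{k+1}+\delta_k\psi_{k+1}^2$. Equivalently,
\[
\psi_k-1\le(\psi_{k+1}-1)(1+\delta_k\psi_{k+1}).
\]
As $(e^{1/8}-1)e^2<1$, downward induction gives $\psi_k-1\le(e^{1/8}-1)\exp(2\sum_{l\ge k}\delta_l)\le1$. This proves the claim.

Say that the tuple $(Q_k)$ is violated if $\E_y[Z_y]>1+3\mu$. Since $\mu\ge2^{-w}$, Fact~\ref{fa:bern} bounds the probability of this by $2\exp(-c2^{d-2w})$. For the stated $d$ this is less than $2^{-m2^w}$. So the expected number of violated tuples is less than one.

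Fix the labels one at a time without increasing this expectation. Given any partial labelling, the exact law of the integer $2^m\sum_yZ_y\le2^{d+2m}$ can be computed by convolutions from the leaves upwards, in time $\poly(2^{d+m})$. So the whole process takes time $2^{O(m2^w)}$, and it ends with no violated tuple.

Finally set $A_k(j,y,s)=j\oplus H(y,s_{<k})$. Properties (S1) and (S2) are clear. Property (S3) holds for each fixed $j$, because the tuple $(Q_k\oplus j)$ is not violated.
\end{proof}

\subsection{Extractors that permute}
We need an extractor that is bijective in its first $w$ input bits, and whose number of bad inputs is proportional to the mean of the test.

\begin{lemma}\label{lm:mixer}
Let $W$ be sufficiently large, $\ell=\ell(W)$ and $1\le w\le W$. In time $2^{O(W)}$ one can compute linear maps $\Gamma_a:\zo^w\times\zo^W\to\zo^w$, for $a\in\zo^\ell$, with the following properties.
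\begin{enumerate}
\item[(M1)] For all $a$ and $z$, the map $j\mapsto\Gamma_a(j,z)$ is a permutation.
\item[(M2)] If $(\phi_a)$ has mean $\delta$, then at most $\delta2^{w+\ell}$ points $\xi$ satisfy $\E_a[\phi_a(\Gamma_a(\xi))]>\delta+W^{-2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\eta=W^{-2}$, $\eps=\eta/8$ and $N=w+W$. Take $(E_a)$ from Theorem~\ref{th:rrv}, with $k=w+O(\log^3W)\le N-1$, and pad its seed to $\ell$ bits. A linear map that is not onto sends the uniform distribution to one at distance at least $1/2$ from uniform. So $E_a$ is onto for at least a $1-2\eps$ fraction of the seeds.

Choose vectors $e_1,\dots,e_w\in\zo^N$ in turn. Call a seed $a$ alive after step $i$ if $E_a$ is onto and $E_a(e_1),\dots,E_a(e_i)$ are linearly independent. A uniform $e_{i+1}$ keeps such a seed alive with probability $1-2^{i-w}$. If we choose the best vector at each step by exhaustive search, the fraction of seeds alive at the end is at least $(1-2\eps)\prod_{i\ge1}(1-2^{-i})\ge1/4$.

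Keep exactly $2^\ell/4$ live seeds and repeat each four times. Let $(\Gamma_a)$ be the resulting maps, written in a basis that begins with $e_1,\dots,e_w$. Then (M1) holds. Given a family $(\phi_a)$ of mean $\delta$, attach to each kept seed the average of its four functions, and attach zero to each discarded seed. Fact~\ref{fa:sample} then shows that
\begin{equation}\label{eq:additive}
\text{fewer than $2^k$ points $\xi$ satisfy }\ \E_a[\phi_a(\Gamma_a(\xi))]>\delta+\eta/2 .
\end{equation}

Let $S$ be the set of points counted in (M2). We show that $|S|\le8\cdot2^k\delta/\eta$, which is at most $\delta2^{w+\ell}$ for large $W$. If $\delta=0$ then $S$ is empty. If $\delta\ge\eta/2$ then \eqref{eq:additive} suffices.

Otherwise let $R=\lfloor\eta/(2\delta)\rfloor\ge\eta/(4\delta)$. For any shifts $\zeta_1,\dots,\zeta_R\in\zo^N$, the family $\phi'_a(x)=\max_i\phi_a(x\oplus\Gamma_a(\zeta_i))$ has mean at most $\eta/2$. By linearity, $\E_a[\phi_a'(\Gamma_a(\xi))]>\eta$ for every $\xi\in\bigcup_i(S\oplus\zeta_i)$. So by \eqref{eq:additive} applied to $(\phi'_a)$, every union of at most $R$ translates of $S$ has fewer than $2^k\le2^{N-1}$ points. On average, a random translate of $S$ has at least half of its points outside such a union. Adding translates greedily, we obtain $R|S|/2<2^k$, as required.
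\end{proof}

\subsection{Growth of weights}\label{sec:growth}
The next lemma is used both for the sampler and for Theorem~\ref{th:fast}. Fix $W,\ell,w$ and $(\Gamma_a)$ as in Lemma~\ref{lm:mixer}. Fix positive integers $K,r,b$ and $b_1,\dots,b_r\le b$ with
\[
b+\ell+\sum_ib_i\le W\qquad\text{and}\qquad rK\le4W .
\]
For $1\le i\le r+1$, a \emph{state of stage $i$} is a string
\[
\xi_i=(j,\sigma,z_1,\dots,z_{i-1}),\qquad j\in\zo^w,\quad\sigma\in\zo^{b+\ell},\quad z_l\in\zo^{b_l}.
\]
We pad states with zeros on the right before applying $\Gamma_a$. Let $Q^1,\dots,Q^r\subseteq[K]\times\zo^\ell\times\zo^w$, and put $\mu_i=2^{-\ell-w}|Q^i|$ and $\mu=\sum_i\mu_i$. The \emph{view} and the \emph{load} of a state $\xi$ of stage $i\le r$ are
\[
Q_\xi=\{(k,a):(k,a,\Gamma_a(\xi))\in Q^i\},\qquad\lambda(\xi)=2^{-\ell}|Q_\xi| .
\]

\begin{lemma}\label{lm:growth}
Let $1\le C\le W/8$ and $\mu\le1/(2C)$. Suppose that each state $\xi$ of each stage $i\le r$ has weights $\rho(\xi,z)\in[2^{-b_i},1]$, for $z\in\zo^{b_i}$, such that
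\[
\sum_z\rho(\xi,z)\le1+C\lambda(\xi)\qquad\text{whenever }\lambda(\xi)\le1/C .
\]
Then
\[
\E_{j,\sigma}\Big[\sum_{z_1,\dots,z_r}\ \prod_{i=1}^r\rho(\xi_i,z_i)\Big]\le1+6C\mu .
\]
\end{lemma}
\begin{proof}
Give the state $\xi_i$ the mass $\omega(\xi_i)=2^{-w-b-\ell}\prod_{l<i}\rho(\xi_l,z_l)$. Let $\nu_i$ be the reciprocal of the number of states of stage $i$. The bounds on $\rho$ give
\[
\nu_i\le\omega(\xi_i)\le2^{-w-b-\ell}.
\]
Let $1+X_i$ be the total mass of stage $i$. Then $X_1=0$, we must bound $X_{r+1}$, and
\[
X_{i+1}-X_i=\sum_{\xi\text{ of stage }i}\omega(\xi)\Big(\sum_z\rho(\xi,z)-1\Big).
\]

Call $\xi$ heavy if $\lambda(\xi)>\mu_i+K/W^2$, and light otherwise. Apply (M2) to $\phi_a(x)=\frac1K|\{k:(k,a,x)\in Q^i\}|$. This family has mean $\mu_i/K$, and $\E_a[\phi_a(\Gamma_a(\xi))]=\lambda(\xi)/K$. So there are at most $\mu_i2^{w+\ell}$ heavy states. Together they contribute at most $\mu_i2^{w+\ell}\cdot2^{-w-b-\ell}\cdot2^b=\mu_i$ to the sum.

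A light state has load at most $1/(2C)+4/W\le1/C$, so it contributes at most $C\omega(\xi)\lambda(\xi)$. By (M1), the average load over all states of stage $i$ is $\mu_i$. The numbers $\omega(\xi)-\nu_i$ are non-negative and sum to $X_i$. Hence
\[
\sum_{\xi\text{ light}}\omega(\xi)\lambda(\xi)\le\sum_\xi\nu_i\lambda(\xi)+\sum_{\xi\text{ light}}(\omega(\xi)-\nu_i)\lambda(\xi)\le\mu_i+(\mu_i+K/W^2)X_i .
\]
Altogether $X_{i+1}\le(1+C\mu_i+CK/W^2)X_i+(C+1)\mu_i$. It follows that
\[
X_{r+1}\le(C+1)\mu\cdot\exp(C\mu+4C/W)\le2eC\mu\le6C\mu.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{th:sampler}}
When a sampler $A'$ is used as a component, we merge its first two arguments and write $A'_k(y,z)$. By (S1) this is well defined as soon as $z$ has at least $k-1$ bits.

\begin{lemma}\label{lm:enlarge}
Let $W$ be sufficiently large, $\ell=\ell(W)$, $1\le C\le W/8$, $1\le w\le W$ and $m+b+\ell\le W$. Given an $(\ell,b,d',C)$-sampler $A'$, one can tabulate a $(w,m,d,6C)$-sampler with $d=b+\ell+\lceil m/b\rceil(\ell+d')$ in time $2^{O(W+d)}$.
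\end{lemma}
\begin{proof}
Let $r=\lceil m/b\rceil$ and $K=b$. Split $s\in\zo^m$ into pieces $z_1,\dots,z_r$ of lengths $b_1,\dots,b_r$, all equal to $b$ except possibly the last. Write $y=(\sigma,y_1,\dots,y_r)$ with $\sigma\in\zo^{b+\ell}$ and $y_i\in\zo^{\ell+d'}$. With states as in Section~\ref{sec:growth}, define for $k\le b_i$
\[
A_{(i-1)b+k}(j,y,s)=\Gamma_a(\xi_i),\qquad\text{where }a=A'_k(y_i,z_i).
\]
Property (S1) is inherited from $A'$. Property (S2) follows from (M1), since $a$ does not depend on $j$.

For (S3), take $Q_1,\dots,Q_m$ with $\mu\le1/(6C)$. Let $Q^i=\{(k,a,x):k\le b_i,\ x\in Q_{(i-1)b+k}\}$, so that the two meanings of $\mu$ agree. For a state $\xi$ of stage $i$, put
\[
\rho(\xi,z)=2^{-b_i}\E_{y_i}\Big[2^{\,|\{k\le b_i\,:\,(k,A'_k(y_i,z))\in Q_\xi\}|}\Big]\in[2^{-b_i},1].
\]
The view $Q_\xi$ is a tuple of $b$ subsets of $\zo^\ell$ with total density $\lambda(\xi)$. So (S3) for $A'$ is exactly the hypothesis of Lemma~\ref{lm:growth}. Since the $y_i$ are independent, the conclusion of that lemma is (S3) for $A$.
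\end{proof}

\begin{corollary}\label{co:middle}
Let $W$ be sufficiently large and $\ell=\ell(W)$. An $(\ell,\ell^6,\ell^4-\ell,18)$-sampler can be tabulated in time $2^{O(W)}$.
\end{corollary}
\begin{proof}
Let $W_1=2\ell^6$ and $\ell_1=\ell(W_1)=\Theta(\log^4\ell)$. Lemma~\ref{lm:base} gives an $(\ell_1,\ell^3,O(\ell_1),3)$-sampler. This takes time $2^{O(W)}$, because $\ell^32^{\ell_1}=2^{O((\log\log W)^4)}\le W$. Lemma~\ref{lm:enlarge}, applied with $W_1$, turns it into an $(\ell,\ell^6,d,18)$-sampler with $d=O(\ell^3\ell_1)\le\ell^4-\ell$. Pad the seed with unused bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sampler}]
Apply Lemma~\ref{lm:enlarge} with $W=2m$ to the sampler of Corollary~\ref{co:middle}. The constant becomes $6\cdot18=108$, and $d=\ell^6+\ell+\lceil m/\ell^6\rceil\ell^4=O(m/\log^8m)$.
\end{proof}

\section{Explicit resilient functions}
We now prove Theorem~\ref{th:main}. From here on $n$ is large, since a single variable serves for bounded $n$. Functions on fewer than $n$ variables are padded with unused ones.

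\subsection{Depth three}\label{sec:three}
Let $w$ be the largest integer with $w^22^w\le n$, and let $v=2^w=\Theta(n/\log^2n)$. Take the $(w,w,d,108)$-sampler $A$ of Theorem~\ref{th:sampler}. Let $U=\zo^d\times\zo^w$, so that $u=n^{1+o(1)}$ and $\ln u\le w$. On $N=wv$ variables indexed by $[w]\times\zo^w$, define for $\alpha=(y,s)\in U$
\[
T_\alpha(x)=\bigvee_{j\in\zo^w}\ \bigwedge_{k=1}^wx_{k,\,A_k(j,y,s)} .
\]
By (S2), this is a monotone $(v,w)$-tribe.

\begin{lemma}
This family is explicit and $(216/v)$-load balancing.
\end{lemma}
\begin{proof}
At least $v-|Q|$ blocks of each tribe avoid $Q$, which gives (T1). A term whose block contains $X$ variables of $Q$ is undetermined with probability $2^X/v$ if $X\ge1$, and with probability $0$ otherwise. In both cases the probability is at most $2(2^X-1)/v$. So we may take
\[
J_Q(\alpha)=\min\Big\{1,\ 2\E_j\big[2^{|Q\cap P_{\alpha,j}|}-1\big]\Big\}.
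\]
If $|Q|/v\le1/108$, then (S3) gives $\E_\alpha[J_Q(\alpha)]\le216|Q|/v$. Otherwise this bound exceeds $1$ and holds trivially.
\end{proof}

Form $Y$ as in \eqref{eq:Y}, using the permutations of Theorem~\ref{th:bias}. It has $LN\le w^2v\le n$ variables. The indicator of $Y=0$ is
\[
f=\bigwedge_{\alpha\in U'}\ \bigvee_{i=1}^LT_{\pi_i(\alpha)}(x^i).
\]
After merging the two layers of OR gates, this is an explicit monotone depth three circuit of size $O(un)=n^{2+o(1)}$. By Theorem~\ref{th:influence}, it is $O((\log^2n)/n)$-strongly resilient. We have $\gamma\le216w^2/v=O((\log^4n)/n)$ and $1/u\le1/v$, so Theorem~\ref{th:bias} gives the stated bias. This proves the first part of Theorem~\ref{th:main}.

\subsection{Exact balance}\label{sec:balance}
Suppose that for each $n$ at least some constant $n_*\ge2$ we have a map $Y^{(n)}$ from $\zo^n$ to bit strings of a fixed length. Call this sequence \emph{admissible} if
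\begin{itemize}
\item $Y^{(n)}$ is $O((\log^2n)/n)$-strongly resilient,
\item each coordinate of $Y^{(n)}$ equals $1$ with probability $O((\log^2n)/n)$, and
\item $\Pr[Y^{(n)}=0]\le0.6$.
\end{itemize}
The maps of Section~\ref{sec:three} are admissible, by \eqref{eq:params} and Theorems~\ref{th:bias} and~\ref{th:influence}.

In the spirit of von Neumann's method \cite{vN51}, we obtain a fair bit from a race between two independent copies. Let $n_i=\lfloor n/2^{i+2}\rfloor$, and let $k$ be the least index with $n_k<n_*$. Let $Z(x)\in\zo^M$ be the concatenation of the \emph{segments} $Y^{(n_0)},\dots,Y^{(n_{k-1})}$, evaluated on disjoint parts of $x$. Let $Z'=Z(\overline{x'})$, where $x'$ is a second set of variables and the bar denotes bitwise complement. Let $x_0$ be one more variable. This makes $2\sum_in_i+1\le n$ variables in all.

Let $D$ and $D'$ be the positions of the first $1$ in $Z$ and in $Z'$, with the value $M+1$ if there is none. Define
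\[
f(x,x',x_0)=1\quad\Longleftrightarrow\quad D'<D,\ \text{ or }\ (D'=D\text{ and }x_0=1).
\]

\begin{lemma}\label{lm:race}
For an admissible sequence, $f$ is balanced and $O((\log^2n)/n)$-strongly resilient.
\end{lemma}
\begin{proof}
Balance holds because $D$ and $D'$ are independent and identically distributed. Choose $\tau_0=O((\log^2n)/n)$ so that, for each $i$, segment $i$ is $2^i\tau_0$-strongly resilient and each of its coordinates equals $1$ with probability at most $2^i\tau_0$.

Each position $a$ in segment $i$ has $\Pr[D=a]\le0.6^i2^i\tau_0$, and $D$ lies in segment $i$ with probability at most $0.6^i$. Since $2^{-k}=O(1/n)$,
\[
\Pr[D=D']=\sum_a\Pr[D=a]^2\le\sum_i0.72^i\tau_0+0.36^k=O((\log^2n)/n).
\]

Fix a non-empty coalition $Q$, and let $Q_i$ be its part in the two copies of segment $i$. Let $\mathcal B_i$ be the event that all earlier segments are zero in both $Z$ and $Z'$, and that segment $i$ is undetermined in at least one of them. By independence, $\Pr[\mathcal B_i]\le0.36^i2^i\tau_0|Q_i|\le\tau_0|Q_i|$.

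Suppose that no $\mathcal B_i$ occurs. Then both copies of every segment are determined, up to and including the first segment that is non-zero in either string (or to the end, if there is none). So the comparison of $D$ with $D'$ is determined, and $f$ can be undetermined only if $D=D'$. Hence $I_Q(f)\le\tau_0|Q|+\Pr[D=D']$.
\end{proof}

The function $f$ can be computed from $Z$ and $Z'$ with $O(M)$ further wires, by scanning the two strings. Alternatively, with the convention $Z'_{M+1}=1$,
\[
f=\bigvee_{a\le M}\Big(Z'_a\wedge\bigwedge_{l\le a}\neg Z_l\Big)\ \vee\bigvee_{a\le M+1}\Big(x_0\wedge Z'_a\wedge\bigwedge_{l<a}\neg Z_l\Big).
\]
For the maps of Section~\ref{sec:three}, each $\neg Z_l$ is a monotone DNF in $x$ and each $Z'_a$ is a monotone CNF in $x'$. Each has size $O(n)$, and $M=n^{1+o(1)}$. So this formula gives an explicit monotone circuit of depth four and size $O(Mn+M^2)=n^{2+o(1)}$. This completes the proof of Theorem~\ref{th:main}.

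\section{Smaller circuits}
Let $W=2\lceil\log n\rceil$, $\ell=\ell(W)$, $B=2^\ell$ and $b=\ell^6=O((\log\log n)^{24})$. Let $A'$ be the sampler of Corollary~\ref{co:middle}; its merged first argument $y$ has $\ell^4$ bits. Let $h$ be the balanced function of Theorem~\ref{th:main} on $\ell^2B$ variables. It is $(C_1/B)$-strongly resilient for an absolute integer constant $C_1\ge1$. Both objects can be constructed in time $\poly(n)$. Put $C_2=4C_1+36$.

\subsection{A function with few reachable values}
We define a function $G$ from variables $x_{k,a}$, indexed by $[2b]\times\zo^\ell$, to $\zo^b$. Call $k$ the column of $x_{k,a}$. Divide the last $b$ columns into $\ell^4$ groups of $\ell^2$ columns, and apply $h$ to each group. This gives a uniform string $y\in\zo^{\ell^4}$. Then compute successively
\[
z_k=x_{k,\,A'_k(y,z_{<k})}\qquad(k=1,\dots,b),
\]
and output $z$. Using the table of $A'$, we get a circuit for $G$ of size $2^{O(b)}$. For $b'\le b$, let $G_{b'}$ denote the first $b'$ bits of $G$.

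For a coalition $R\subseteq[2b]\times\zo^\ell$ and $z\in\zo^{b'}$, let $X(y,z)=|\{k\le b':(k,A'_k(y,z))\in R\}|$ and
\[
\rho_R(z)=\min\Big\{1,\ (1+2C_1/B)^{|R|}\cdot2^{-b'}\E_y\big[2^{X(y,z)}\big]\Big\}\in[2^{-b'},1].
\]

\begin{lemma}\label{lm:gadget}
Let $\lambda=|R|/B$. The output of $G_{b'}$ is uniform, and the following hold.
\begin{enumerate}
\item[(a)] For each $z$, $G_{b'}$ is forced to $z$ with probability at least $2^{-b'}(1-C_1\lambda)$.
\item[(b)] Each $z$ is reachable with probability at most $\rho_R(z)$.
\item[(c)] If $\lambda\le1/C_2$, then $\sum_z\rho_R(z)\le1+C_2\lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Call the $b'$ variables $(k,A'_k(y,z))$ the path of $(y,z)$. By (S1), $G_{b'}=z$ if and only if the values on this path spell $z$. Given the last $b$ columns, this has probability $2^{-b'}$. So the output is uniform.

(a) Let $R'$ and $R''$ be the parts of $R$ in the first and last $b$ columns. The string $y$ is undetermined with probability at most $C_1|R''|/B$. By (S2), each $A'_k(y,z)$ is uniform, so the path meets $R'$ with probability at most $|R'|/B$. These two events depend only on the last $b$ columns. If neither occurs and the path spells $z$, then the output is forced to $z$.

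(b) If a group contains $q$ members of $R$, then a given value of $h$ on it is reachable with probability at most $\frac12+C_1q/B\le\frac12(1+2C_1/B)^q$. So a fixed string $y$ is reachable with probability at most $2^{-\ell^4}(1+2C_1/B)^{|R|}$. Independently, the variables outside $R$ on the path of $(y,z)$ agree with $z$ with probability $2^{X(y,z)-b'}$. Take a union bound over $y$.

(c) By (S3), the sum is at most $e^{2C_1\lambda}(1+18\lambda)\le e^{C_2\lambda/2}\le1+C_2\lambda$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:fast}}
Let $w$ be the largest integer with $4w^2B2^w\le n$, and let $v=2^w$. Then $w=(1-o(1))\log n$ and $Bv=\Theta(n/\log^2n)$. Let $r=\lceil w/b\rceil$ and $K=2b$, and choose positive $b_1,\dots,b_r\le b$ with sum $w$. For large $n$ we have $rK\le4w$ and $b+\ell+w\le W$, so the setting of Section~\ref{sec:growth} applies.

The variables are indexed by $[r]\times[2b]\times\zo^\ell\times\zo^w$, so there are $N\le4wBv$ of them. A state $\xi$ of stage $i$ selects an input for $G$, namely
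\[
x[\xi]=\big(x_{i,\,k,\,a,\,\Gamma_a(\xi)}\big)_{k\in[2b],\,a\in\zo^\ell}.
\]
Let $U=\zo^{b+\ell}\times\zo^w$, so that $Bv\le u\le n2^b$ and $\ln u\le w$. An index $\alpha=(\sigma,z_1,\dots,z_r)\in U$ and a string $j\in\zo^w$ determine states $\xi_1,\dots,\xi_r$. Define $T_\alpha=\bigvee_jt_{\alpha,j}$, where
\[
t_{\alpha,j}(x)=1\quad\Longleftrightarrow\quad G_{b_i}(x[\xi_i])=z_i\ \text{ for all }i\in[r].
\]
The $r$ conditions involve disjoint variables, so $\Pr[t_{\alpha,j}=1]=1/v$. Let $P_{\alpha,j}$ be the set of all variables in $x[\xi_1],\dots,x[\xi_r]$. By (M1), for fixed $\alpha$ these blocks partition the variables. So $T_\alpha$ is a $(v,4wB)$-tribe.

\begin{lemma}
This family is explicit and $\tau$-load balancing for $\tau=7C_2/(Bv)$.
\end{lemma}
\begin{proof}
Split a coalition $Q$ into $Q^1,\dots,Q^r$ according to the first index, so that $\mu=|Q|/(Bv)$. The coalition induced on $x[\xi]$ is the view $Q_\xi$. By Lemma~\ref{lm:gadget}(a) and the independence of the stages, $t_{\alpha,j}$ is forced to $1$ with probability at least
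\[
\frac1v\Big(1-C_1\sum_i\lambda(\xi_i)\Big)=\frac1v\Big(1-\frac{C_1|Q\cap P_{\alpha,j}|}B\Big).
\]
The sum of this over $j$ is $1-C_1\mu$, which gives (T1).

Put $\rho(\xi,z)=\rho_{Q_\xi}(z)$. The probability that a term is undetermined equals the probability that $1$ is reachable minus the probability that it is forced to $1$. So by Lemma~\ref{lm:gadget}(b) and a union bound over $j$,
\[
I_Q(T_\alpha)\le J_Q(\alpha):=\min\Big\{1,\ \sum_j\prod_{i=1}^r\rho(\xi_i,z_i)-1+C_1\mu\Big\}.
\]
These numbers are computable in time $\poly(n)$. Suppose that $\mu\le1/(2C_2)$. Both $j$ and $(z_1,\dots,z_r)$ range over $v$ values, so Lemma~\ref{lm:gadget}(c) and Lemma~\ref{lm:growth} give
\[
\E_\alpha\Big[\sum_j\prod_i\rho(\xi_i,z_i)\Big]=\E_{j,\sigma}\Big[\sum_{z_1,\dots,z_r}\prod_i\rho(\xi_i,z_i)\Big]\le1+6C_2\mu .
\]
Hence $\E_\alpha[J_Q(\alpha)]\le7C_2\mu$. For larger $\mu$ this bound exceeds $1$. This proves (T2).
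\end{proof}

\begin{lemma}\label{lm:eval}
The whole vector $(T_\alpha)_{\alpha\in U}$ has an explicit circuit of size $n2^{O(b)}$.
\end{lemma}
\begin{proof}
Start a walk from each of the $u$ states $(j,\sigma)$ of stage $1$. In stage $i$, a walk at the state $\xi$ computes $z_i=G_{b_i}(x[\xi])$ and appends it to $\xi$. Then $T_{(\sigma,z_1,\dots,z_r)}=1$ if and only if some walk with this $\sigma$ produces $z_1,\dots,z_r$.

In each stage, each walk computes $2bB$ addresses by fixed linear maps, at a cost of $O(W^2)$ wires per address. The $2bBu$ addressed bits are fetched together, using Fact~\ref{fa:sort}(a). Each walk then evaluates $G$ with $2^{O(b)}$ wires. After the last stage, Fact~\ref{fa:sort}(b) converts the list of endpoints $(\sigma,z_1,\dots,z_r)$ into the vector $(T_\alpha)$. Since $u\le n2^b$ and $r,W,B\le2^b$, the total size is $n2^{O(b)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:fast}]
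Form $Y$ as in \eqref{eq:Y}, using the permutations of Theorem~\ref{th:bias}. It has $LN\le4w^2Bv\le n$ variables. The permutations only affect the wiring, so Lemma~\ref{lm:eval} gives an explicit circuit for $Y$ of size $n2^{O(b)}$.

Both $\tau$ and $\theta\le4/(Bv)$ are $O((\log^2n)/n)$, and $\gamma=O(w^2/v)=o(1)$. By Theorems~\ref{th:bias} and~\ref{th:influence}, these maps form an admissible sequence. Lemma~\ref{lm:race} now gives a balanced, $O((\log^2n)/n)$-strongly resilient function. Its circuit has size $\sum_in_i2^{O((\log\log n)^{24})}=n2^{O((\log\log n)^{24})}$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:linear}}
As in \cite{IMV23}, we compose recursively. For $n$ below a large constant, let $f_n$ be a single variable. Otherwise let $k=2^{\lceil(\log\log n)^{25}\rceil}\le\sqrt n$. Let $F$ be the function of Theorem~\ref{th:fast} on $\lfloor n/k\rfloor$ bits, and put $f_n=F(f_k,\dots,f_k)$. This function is explicit and balanced.

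The circuit for $F$ has size at most $(n/k)\sqrt k$. So the size $S(n)$ of our circuit for $f_n$ satisfies
\[
S(n)/n\le S(k)/k+k^{-1/2}.
\]
Along the recursion, each block length is at least $2$ and at most the square root of the previous one. The terms $k^{-1/2}$ therefore have bounded sum, and $S(n)=O(n)$.

Let $\kappa(n)$ be the least number such that $f_n$ is $(\kappa(n)/n)$-strongly resilient. By Fact~\ref{fa:compose}, $\kappa(n)\le c(\log^2n)\,\kappa(k)$ for an absolute constant $c$. Since $c\log^3k\le\log n$ for large $n$, induction gives $\kappa(n)=O(\log^3n)$. Applying this bound to $\kappa(k)$ yields $\kappa(n)=O((\log^2n)(\log\log n)^{75})$. \qed

\appendix
\section{Missing proofs}
\begin{proof}[Proof of Proposition~\ref{pr:lower}]
No assignment to a set $Q$ of at most $q$ variables makes $f$ constant. Otherwise $f$ would be undetermined at every input where it takes the opposite value, and so $I_Q(f)\ge1/3$. In particular $q<n$.

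By duality, assume that the circuit is an AND of ORs of ANDs of literals. We may assume that its size is at most $n^2$ and that no OR gate is identically $1$. Given an OR gate, take an input that falsifies it, and pick one false literal from each of its terms. Fixing these literals makes $f$ identically $0$. So every OR gate has fan-in greater than $q$.

The probability that some bottom gate with more than $3\log n$ distinct variables is satisfied is at most $n^2/n^3<1/3$. So some accepted input satisfies no such gate. At this input, fixing one satisfied term under each OR gate makes $f$ identically $1$. Hence there are more than $q/(3\log n)$ OR gates.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fa:newman}]
Both $\prod_{i<l}Z_i$ and $\sum_{i<l}Z_i-\prod_{i<l}Z_i$ are increasing functions. By Harris's inequality \cite{Har60}, each has non-negative covariance with $Z_l$. Thus
\[
0\le\E\Big[\prod_{i\le l}Z_i\Big]-\E\Big[\prod_{i<l}Z_i\Big]\E[Z_l]\le\sum_{i<l}\Cov(Z_i,Z_l).
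\]
Multiply by $\prod_{i>l}\E[Z_i]\in[0,1]$ and sum over $l$.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fa:sort}]
Create one record of $O(\log M)$ bits for each address in $[M]$, and one for each request (each element of the list, in part (b)). Sort the records by address with Batcher's network \cite{Bat68}, placing each address record before the requests for that address. For (a), each address record carries its table bit, and each request copies the bit of the record before it. For (b), an address occurs in the list exactly when its record is followed by a request. In both cases a second sort returns the records to their original positions.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fa:compose}]
Balance is immediate. Let $Q_i$ be the part of $Q$ in the $i$-th copy of $g$, and let $\eps_i=\min\{1,2I_{Q_i}(g)\}$. This copy is forced to each of the two values with probability at least $(1-\eps_i)/2$. Mark the copy whenever it is undetermined. Using independent auxiliary randomness, mark it in further cases so that, for each value, it is unmarked and forced to that value with probability exactly $(1-\eps_i)/2$.

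Conditioned on the set $R$ of marked copies, the other copies are forced to independent uniform values. So the influence of $Q$ on the composed function is at most $\E[I_R(F)]\le\tau\sum_i\eps_i\le2\tau\tau'|Q|$.
\end{proof}

\end{document}
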